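\documentclass[leqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{mainrem}{Remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Af}{\mathbb A_f}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathscr A}\newcommand{\fz}{\mathfrak z}
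\newcommand{\fn}{\mathfrak n}\newcommand{\TSym}{\mathrm{TSym}}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cusp}{\mathrm{Cusp}}\newcommand{\Inv}{\mathrm{Inv}}

\title{\bfseries Boundary values and completeness of the algebraic Eisenstein classes for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field of degree $2g$ containing a CM field. We determine the restriction of the Kings--Sprang Eisenstein--Kronecker classes for $\GL_n$ over $K$ to every parabolic subgroup. The formula holds over the base of the abelian scheme, and over $\C$ we give an explicit representative on the whole Borel--Serre boundary. We then prove that, in all degrees below $\max(gn,2g(n-2))$, these classes and the invariant forms generate the non-cuspidal cohomology of congruence subgroups with the corresponding coefficients, and we find all relations. The bound on the degree is optimal.
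\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Eisenstein cohomology of an arithmetic group is usually built by summing boundary classes. Kings and Sprang \cite{KS} found a different source of classes: the equivariant coherent cohomology of the Poincar\'e bundle of an abelian scheme on which the group acts. Du \cite{Du} represented their classes for $\GL_n$ over a CM field by an explicit current. He computed the restriction to the Borel--Serre boundary for $\GL_2$ over an imaginary quadratic field. The general case, where the Levi quotients have cohomology and the boundary faces meet, is left open in the introduction of \cite{Du}.

We solve this problem for all fields, ranks and weights. We also answer the converse question of how much of the cohomology the algebraic construction produces.

\subsection*{Main results}

Let $K$ be a number field of degree $2g$ containing a CM field, let $V$ be a $K$-vector space of dimension $n\geq2$, and put $d=gn$. A lattice $\Lambda\subset V$ and a CM type $\Sigma$ determine an abelian variety $\cA$ of dimension $d$ with an action of $\GL(\Lambda)$. A parabolic subgroup $P$ is the stabilizer of a flag $0=V_0\subset\dots\subset V_r=V$. It gives a flag of abelian subvarieties $\cA_j$, with quotients $\cG_j=\cA_j/\cA_{j-1}$.

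Our first result needs neither complex multiplication nor characteristic zero. It concerns a coherent class $\Theta_\cA(f)$ on an open part of $\cA\times\cA^\vee$, whose completion is the Eisenstein--Kronecker class when $f$ has trace zero.

\begin{mainthm}[Algebraic boundary formula; see Theorem~\ref{thm:alg}]\label{A}
Let $\cA$ be an abelian scheme over a Noetherian scheme on which the integer $m$ is invertible. Let $\Gamma$ be a group of automorphisms preserving a flag $(\cA_j)$ of abelian subschemes, and let $f$ be a $\Gamma$-invariant function on $\cA[m]$. Then, away from an explicit polar locus,
\[
 \Theta_\cA(f)=\sum_{j=1}^r\gamma_j\,\Theta_{\cG_j}(f_j)
\]
in $\Gamma$-equivariant coherent cohomology. Here $f_j$ is the trace to $\cG_j[m]$ of $f|_{\cA_j[m]}$, and $\gamma_j$ is the Gysin map of $\cA_j\times(\cA/\cA_{j-1})^\vee$ in $\cA\times\cA^\vee$.
\end{mainthm}

For $\alpha,\beta\in\mathbb N^\Sigma$, specialization at a torsion point gives classes in $H^{d-1}(\Gamma,M^{\alpha,\beta})$, where
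\[
 M^{\alpha,\beta}=\bigotimes_{\sigma\in\Sigma}\TSym^{\alpha_\sigma}V_\sigma^*\otimes\TSym^{\beta_\sigma}V_{\bar\sigma}\otimes\det V_\sigma^*.
\]
A scalar $c\in K^\times$ acts on this module by $c^\mu=\bar c^{\,\beta}c^{-\alpha-n}$. The classes are represented by closed forms $E^{\alpha,\beta}(\Phi)$, where $\Phi$ lies in the space $\cS(V)$ of Schwartz functions on the finite adelic points of $V$. Put $n_j=\dim V_j$.

\begin{mainthm}[Explicit realization on the boundary; see Theorem~\ref{thm:boundary}]\label{B}
For all $g,n,\alpha,\beta,\Phi$ and $P$, the constant term of $E^{\alpha,\beta}(\Phi)$ along $P$ is
\[
 \sum_{j=1}^rE^{\alpha+n-n_j,\,\beta+n_{j-1}}(\Phi_j)\wedge\kappa_j .
\]
The first factor is an Eisenstein--Kronecker form of $\GL(V_j/V_{j-1})$, and $\kappa_j$ is the elementary closed form \eqref{eq:kappa}. These constant terms form a cocycle which represents the restriction to the whole Borel--Serre boundary.
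\end{mainthm}

On a minimal face the $n$ coefficients are made of the consecutive critical values $L(\chi,0),\dots,L(\chi,1-n)$ of Hecke characters of type $\mu$ (Corollary~\ref{cor:borel}). The boundary formula of \cite{Du} is the case $g=1$, $n=2$, $\alpha=0$.

From these classes one gets others by twisting with characters of the determinant, contracting with central units, and multiplying by invariant forms. Put
\[
 q_0=\max\bigl(gn,\;2g(n-2)\bigr).
\]
Note that $d-1<q_0$ for every $n$.

\begin{mainthm}[Completeness; see Theorem~\ref{thm:complete}]\label{C}
Let $\mu$ be the type of a Hecke character. In all degrees $q<q_0$, the cohomology of the congruence subgroups of $\GL(V)$ with coefficients in $M^{\alpha,\beta}$ is the direct sum of the cuspidal cohomology, the twisted invariant forms, and the part generated by Eisenstein--Kronecker classes. The first summand vanishes if $n\geq3$. The last has the presentation \eqref{eq:D}; in particular, the only linear relations among the classes $[E^{\alpha,\beta}(\Phi)]$ are the distribution relations $[E(c\Phi)]=c^\mu[E(\Phi)]$.

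For every $K$ and $n$, the statement fails in degree $q_0$ when $\alpha=\beta=0$.
\end{mainthm}

\begin{maincor}[The imaginary quadratic case]\label{D}
Let $g=1$ and $n\geq3$, and let $\Gamma\subset\GL(V)$ be a congruence subgroup. If $(a,b)\neq(0,0)$, every element of $H^{n-1}(\Gamma,M^{a,b})$ is an Eisenstein--Kronecker class. If moreover $\Gamma$ is neat and $a\geq b$, then
\[
 \dim H^{n-1}(\Gamma,M^{a,b})=\#\bigl(\Gamma\backslash\mathbb P(V)\bigr),\qquad
 \dim H^{n-1}(\Gamma,\C)=2\,\#\bigl(\Gamma\backslash\mathbb P(V)\bigr)+\dim H^{n-1}(\mathrm{SU}(n),\C).
\]
\end{maincor}

\begin{mainrem}[Scope]\rm
Theorem~\ref{A} is integral, but treats one face at a time; the faces are glued in Theorem~\ref{B}, over $\C$. Theorem~\ref{C} concerns congruence subgroups and complex coefficients. We make no claim about integral generation.
\end{mainrem}

The closest earlier work is the following. For an elliptic curve, $\Theta$ is a form of the Kronecker section of Bannai--Kobayashi and Sprang \cite{BK,Sp}. Proving identities of polylogarithms by comparing residues is a standard method; see \cite{HK,KS}. Our Gaussian forms are those of Bergeron--Charollois--Garc\'ia \cite{BCG} when $g=1$. Liu \cite{Liu} has identified the classes of all weights, after integration over the centre, with mirabolic Eisenstein classes, and we claim no novelty for Section~\ref{sec:gauss}. Such Eisenstein classes go back to Harder \cite{Ha87,Ha90}, who determined the Eisenstein cohomology of $\GL_2$. Jin--Li--Liu--Sun \cite{JLLS} computed their constant term along the Borel subgroup through intertwining operators, and proved their rationality in degree $g(n-1)$. The use of Franke's filtration \cite{Fr} in low degrees follows Li--Sun \cite{LS}, who treat a range in which only invariant forms occur. Theorem~\ref{C} is concerned with the degrees from $g(n-1)$ on, beyond that range.

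\subsection*{Overview of the approach}

The Poincar\'e bundle is trivial on each of the subschemes $\cA_j\times(\cA/\cA_j)^\vee$. These lead from $e\times\cA^\vee$ to $\cA\times e$, the two kinds of poles of $\Theta_\cA$. The residue of $\Theta_\cA$ is a telescoping sum along this chain, which gives Theorem~\ref{A}.

Over $\C$ we write the class as the Mellin transform of a theta form. Its terms are Gaussians times antiholomorphic polynomials, so each unipotent integral is an evaluation at one point. This proves Theorem~\ref{B}, independently of Theorem~\ref{A}.

Along the stabilizer of a line, one term of that formula carries a non-vanishing $L$-value. It bounds the span of the algebraic classes from below. Franke's filtration bounds the whole cohomology from above, and the two bounds agree below degree $q_0$.

\subsection*{Outline of the paper}

Section~1 fixes notation. Section~2 proves Theorem~\ref{A}, and Section~3 proves Theorem~\ref{B}. Section~4 proves Theorem~\ref{C}, a version of it for arbitrary coefficients, and Corollary~\ref{D}.

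\section{CM data and coefficient systems}

This section collects the notation used in Sections~3 and~4.

\subsection{Types and Hecke characters}

Let $K_0$ be the maximal CM subfield of $K$, let $J_K$ be the set of complex embeddings of $K$, and let $\Af$ be its ring of finite adeles. A \emph{CM type} of $K$ always means one lifted from $K_0$. For $\mu\in\Z[J_K]$, let $\cX(\mu)$ be the set of smooth characters $\chi$ of $\Af^\times$ with $\chi(c)=c^\mu$ for $c\in K^\times$. We say that $\mu$ is \emph{of Hecke type} if $\cX(\mu)\neq\emptyset$. This holds exactly when $\mu$ is lifted from $K_0$ and $\mu_\tau+\mu_{\bar\tau}$ is independent of $\tau$; see \cite[Section~1.1]{KS}.

\subsection{The specialized classes}

Put $G=\mathrm{Res}_{K/\Q}\GL(V)$, $G_f=\GL(V\otimes_K\Af)$ and $V_\tau=V\otimes_{K,\tau}\C$. The CM type $\Sigma$ makes $V\otimes_\Q\R$ into the complex space $W=\bigoplus_{\sigma\in\Sigma}V_\sigma$. For an $\cO_K$-lattice $\Lambda$, the Serre tensor construction gives an abelian variety $\cA$ over $\overline\Q$ with
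\[
 \cA(\C)=W/\Lambda,\qquad\omega_{\cA/\C}=W^*,\qquad\omega_{\cA^\vee/\C}=\overline W.
\]
In \cite{Du}, $K=K_0$ and $\Lambda$ is the ring of integers of an extension of $K$. We write $y^{[a]}=y^{\otimes a}$ and $y^{[\alpha]}=\bigotimes_\sigma y_\sigma^{[\alpha_\sigma]}$. An integer added to a multi-index is added to every entry.

Let $\Gamma\subset\GL(\Lambda)$. Let $f$ be an invariant trace-zero function on $\mathcal D=\cA[m]$ or $\mathcal D=\cA[m]\setminus e$, and let $x\notin\mathcal D$ be an invariant torsion point. Kings and Sprang \cite[Section~2]{KS} apply the connection of the Poincar\'e bundle $|\alpha|$ times to the coherent class $EK_{\Gamma,\cA}(f)$ and take the moment of degree $|\beta|$ at $x$. After the CM projection $H^1_{\rm dR}(\cA^\vee)\to\omega_{\cA^\vee}$, the component of weight $(\alpha,\beta)$ is an algebraic class. We denote its complex realization by
\[
 EK^{\alpha,\beta}(f,x)\in H^{d-1}(\Gamma,M^{\alpha,\beta}).
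\]

We regard $\cS(V)$ as the span of the characteristic functions of cosets of lattices in $V$. The group $G_f$ acts by $(h\Phi)(v)=\Phi(h^{-1}v)$. The pair $(f,x)$ defines $\Phi_{f,x}(v)=f(x+v)$. Let $\cS(V)_\mu$ be the quotient of $\cS(V)$ by the \emph{distribution relations} $c\Phi=c^\mu\Phi$, $c\in K^\times$.

Finally, $X$ is the cone of positive Hermitian forms on $W$ for which the $V_\sigma$ are orthogonal, $Y=X/\R_{>0}$, and $\cE^q$ denotes smooth complex $q$-forms.

\section{Algebraic restriction to parabolic subgroups}

In this section $S$ is a Noetherian scheme on which $m$ is invertible, and $\cA/S$ is any abelian scheme of relative dimension $d$ with an action of a group $\Gamma$. We first remove the completion from the Kings--Sprang construction, and then compare residues.

We use the following Gysin morphisms. Let $C$ be a $\Gamma$-stable regularly immersed closed subscheme of codimension $k$, with normal bundle $\mathcal N$, and let $\cK$ be an equivariant line bundle. The sheaves $\mathcal H^i_C(\cK)$ vanish for $i\neq k$. So the map $\cK|_C\otimes\det\mathcal N=\mathcal Ext^k(\cO_C,\cK)\to\mathcal H^k_C(\cK)$ gives an equivariant morphism $\cK|_C\otimes\det\mathcal N\to\cK[k]$. These morphisms commute with flat pullback. Up to signs depending only on codimensions, they are transitive and commute with connecting maps.

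\subsection{The uncompleted class}

Let $\cP$ be the Poincar\'e bundle, and put
\[
 T_\cA=\cA^\vee\setminus(\cA^\vee[m]\setminus e),\qquad\cK_\cA=\cP^{\otimes m}\otimes\omega^d_\cA .
\]
We have $\cP^{\otimes m}=(1\times m)^*\cP=(m\times1)^*\cP$. All identifications of Poincar\'e bundles below are normalized along $\cA\times e$. They are restricted from proper smooth $S$-schemes on which this normalization makes them unique, so they are compatible with each other.

Mumford's calculation gives $R\mathrm{pr}_{2*}(\cP\otimes\omega_\cA^d)=e_*\cO_S[-d]$; see \cite[Section~1.2]{La}. By flat base change, for every open $T$ with $e\subset T\subset T_\cA$,
\begin{equation}\label{eq:mumford}
 R\mathrm{pr}_{2*}(\cK_\cA|_{\cA\times T})=e_*\cO_S[-d].
\end{equation}
If $T$ and a closed subset $Z\subset\cA\times T$ are $\Gamma$-stable, we obtain an exact sequence
\begin{equation}\label{eq:loc}
 0\to H^{d-1}\bigl((\cA\times T)\setminus Z,\Gamma;\cK_\cA\bigr)\xrightarrow{\ \partial\ }H^d_Z(\cA\times T,\Gamma;\cK_\cA)\xrightarrow{\ \Tr\ }H^d(\cA\times T,\Gamma;\cK_\cA)=\cO(S).
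\end{equation}

On $\cA[m]\times T$ the bundle $\cP^{\otimes m}$ is trivial and the conormal determinant is $\omega_\cA^d$. An invariant function $f$ on $\cA[m]$ therefore has a Gysin class $\delta_f$ of degree $d$. Restriction to $\cA\times e$ shows that $\Tr\,\delta_f$ is the trace $\mathrm{tr}(f)$, as in \cite[Theorem~2.20]{KS}.

On $\cA\times e$ the bundle $\cP^{\otimes m}$ is trivial as well. By adjunction and \eqref{eq:mumford},
\[
 \mathrm{Hom}(\omega^d_{\cA^\vee},\omega^d_\cA)=\mathrm{Ext}^d(\cO_{\cA\times e},\cK_\cA)=\mathrm{Hom}(e_*\cO_S,e_*\cO_S)=\cO(S),
\]
and the composite is $\Tr$. The same holds over every open subset of $S$. Hence there is a unique isomorphism $\epsilon_\cA\colon\omega^d_{\cA^\vee}\to\omega^d_\cA$ whose Gysin class $\vol_\cA$ has $\Tr\,\vol_\cA=1$. By uniqueness it is $\Gamma$-invariant.

\begin{defn}\rm
For any invariant $f$, let $\Theta_\cA(f)$ be the class of degree $d-1$ with
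\[
 \partial\,\Theta_\cA(f)=\delta_f-\mathrm{tr}(f)\,\vol_\cA .
\]
It is defined on the complement in $\cA\times T_\cA$ of the support of the right-hand side.
\end{defn}

Suppose that $\mathrm{tr}(f)=0$. Multiplication by $m$ is an automorphism of the formal group of $\cA^\vee$. So completion along $\cA\times e$ maps $\cK_\cA$ to $\widehat\cP\otimes\Omega^d_\cA$, and it maps $\delta_f$ to the local class that defines $EK_{\Gamma,\cA}(f)$ in \cite[Theorem~2.20]{KS}. Thus \emph{the completion of $\Theta_\cA(f)$ is $EK_{\Gamma,\cA}(f)$}. Since $\cK_\cA$ is invariant under translation by $\cA[m]$, specialization at an invariant $m$-torsion section reduces to specialization at $e$.

\subsection{The boundary formula}

Let $0=\cA_0\subset\dots\subset\cA_r=\cA$ be $\Gamma$-stable abelian subschemes of relative dimensions $d_0<\dots<d_r$. Put $\cG_j=\cA_j/\cA_{j-1}$ and $\cA_j^\perp=(\cA/\cA_j)^\vee\subset\cA^\vee$. Consider
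\[
 Z_j=\cA_j\times\cA_j^\perp,\qquad
 C_j=\cA_j\times\cA_{j-1}^\perp\xrightarrow{\ \rho_j\ }\cG_j\times\cG_j^\vee .
\]
The projection $\rho_j$ is smooth, and $\cP|_{C_j}=\rho_j^*\cP_{\cG_j}$. The conormal determinant of $C_j$ is $\det\omega_{\cA/\cA_j}\otimes\det\omega_{\cA_{j-1}^\vee}$. So $\epsilon_{\cA_{j-1}}$ identifies $\cK_\cA|_{C_j}\otimes\det\mathcal N$ with $\rho_j^*\cK_{\cG_j}$. Let $\gamma_j$ be $\rho_j^*$ followed by the Gysin map, on cohomology with or without supports. We choose its signs so that it commutes with $\partial$ and so that the sign in \eqref{eq:key} below is $+$. They depend only on the dimensions.

Let $T\subset\cA^\vee$ be the intersection of the inverse images of the $T_{\cA_j}$. Let $F_j\subset\cA_j$ be the inverse image of $\cG_j[m]\setminus e$. Let $f_j$ be the trace of $f|_{\cA_j[m]}$ along $\cA_j[m]\to\cG_j[m]$, and put $c_j=\mathrm{tr}(f|_{\cA_j[m]})$. Then $f_j(e)=c_{j-1}$ and $\mathrm{tr}(f_j)=c_j$.

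\begin{thm}[Algebraic boundary formula]\label{thm:alg}
Let $\mathcal U\subset\cA\times T$ be the complement of all $F_j\times T$ and of those $Z_j$ for which $c_j\neq0$. Then
\[
 \Theta_\cA(f)=\sum_{j=1}^r\gamma_j\Theta_{\cG_j}(f_j)\qquad\text{in }H^{d-1}(\mathcal U,\Gamma;\cK_\cA).
\]
\end{thm}

\begin{proof}
The inverse images under $\rho_j$ of $e\times\cG_j^\vee$ and $\cG_j\times e$ are $Z_{j-1}$ and $Z_j$. So all terms are defined on $\mathcal U$. By \eqref{eq:loc} it suffices to compare their residues.

\emph{Step 1.} Forget $\Gamma$, and let $t$ be a section of $\cA_j[m]$ with image $s$ in $\cG_j$. We claim that
\begin{equation}\label{eq:key}
 \gamma_j\delta_s=\delta_t\qquad\text{in }H^d_{(t+\cA_{j-1})\times T}(\cA\times T,\cK_\cA).
\end{equation}
Consider the smooth map
\[
 \pi\colon(t+\cA_{j-1})\times T\to\cA_{j-1}\times T_{\cA_{j-1}},\qquad(z,y)\mapsto(z-t,\,y|_{\cA_{j-1}}).
\]
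On its source, $\cK_\cA\otimes\det\mathcal N=\pi^*\cK_{\cA_{j-1}}$. By transitivity, the two sides of \eqref{eq:key} are, up to universal signs, the Gysin images of $\pi^*\vol_{\cA_{j-1}}$ and of $\pi^*\delta_e$. Both $\vol_{\cA_{j-1}}$ and $\delta_e$ have trace $1$, so they agree in $H^{d_{j-1}}(\cA_{j-1}\times T_{\cA_{j-1}},\cK_{\cA_{j-1}})$. This proves the claim.

\emph{Step 2.} Let $h_j$ be the restriction of $f$ to $\cA_j[m]\setminus\cA_{j-1}[m]$, and let $f_j'$ be the restriction of $f_j$ to $\cG_j[m]\setminus e$. We claim that $\gamma_j\delta_{f_j'}=\delta_{h_j}$ in $H^d_{F_j\times T}(\cA\times T,\Gamma;\cK_\cA)$.

The conormal bundle of $F_j$ comes from $S$. So $\mathcal H^{d-d_{j-1}}_{F_j\times T}(\cK_\cA)$ has an exhaustive filtration whose quotients are $\cP^{\otimes m}|_{F_j\times T}$ tensored with vector bundles from $S$. Over a finite \'etale cover of $S$ that splits $\cA[m]$, the scheme $F_j$ is a disjoint union of translates $t+\cA_{j-1}$. By \eqref{eq:mumford} for $\cA_{j-1}$ and flat base change, $R\mathrm{pr}_{2*}$ of these quotients is concentrated in degree $d_{j-1}$.

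It follows that the higher direct images on $S$ with supports in $F_j\times T$ vanish in degrees less than $d$. The group in question therefore consists of the invariant sections of a quasi-coherent sheaf on $S$, whose formation commutes with \'etale base change. So we may forget $\Gamma$ and pass to the cover, where the claim is a linear combination of the identities \eqref{eq:key}.

\emph{Step 3.} By \eqref{eq:key}, $\Tr\,\gamma_j\delta_e=1$. The classes $\delta_e$ and $\vol_{\cG_j}$ agree once supports are forgotten, so $\Tr\,\gamma_j\vol_{\cG_j}=1$ as well. Now $\gamma_j\vol_{\cG_j}$ and $\gamma_{j+1}\delta_e$ are both Gysin classes of $Z_j$. Each is attached to an isomorphism, defined over $S$, from its conormal determinant to $\omega^d_\cA$. They differ by a unit of $\cO(S)$ and have trace $1$, so they are equal. Call this class $[Z_j]$. In the same way $[Z_r]:=\gamma_r\vol_{\cG_r}$ equals $\vol_\cA$, and $[Z_0]:=\gamma_1\delta_e$ equals $\delta_e$. The residue of the right-hand side of the theorem is thus
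\[
 \sum_{j=1}^r\bigl(\delta_{h_j}+c_{j-1}[Z_{j-1}]-c_j[Z_j]\bigr)=\delta_f-\mathrm{tr}(f)\,\vol_\cA.\qedhere
\]
\end{proof}

If all $c_j$ vanish, then $\mathcal U$ contains the zero section. Taking moments there gives the restriction of the specialized classes to the parabolic subgroup, with no further denominators. If only $c_0=c_r=0$, the summands have poles along $Z_1,\dots,Z_{r-1}$ which cancel. The formula still determines $\Theta_\cA(f)$ near the zero section, since removing a regularly immersed subscheme of codimension $d$ is injective on $H^{d-1}$.

\section{Analytic realization on the Borel--Serre boundary}

We return to the notation of Section~1, and allow $n=1$. We first choose a representative adapted to unipotent integration. We then compute its constant terms and assemble them.

\subsection{A Gaussian representative}\label{sec:gauss}

Hermitian forms are antilinear in the first variable. For $H\in X$ put $\ell_H(v)=H(v,\cdot)\in W^*$. For a one-form $\eta=\sum\eta_ie_i$ with values in a space with basis $e_1,\dots,e_k$, put
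\[
 \det\eta=\eta_1\wedge\dots\wedge\eta_k\otimes e_1\wedge\dots\wedge e_k.
\]
In products, the two tensor factors are multiplied separately.

Fix a Haar measure on $W$ and let $\vol_H=\int_We^{-H(v,v)}dv$. The isomorphism $\varepsilon_W=\vol_H\cdot\bigwedge^d\ell_H\colon\det\overline W\to\det W^*$ does not depend on $H$. For a polynomial $Q$ on $\overline W$ and $l\in W$, the reproducing property of the Gaussian gives
\begin{equation}\label{eq:fock}
 \int_WQ(\bar v)\,e^{-H(v,v)}\,e^{H(l,v)-H(v,l)}\,dv=\vol_H\,Q(\bar l)\,e^{-H(l,l)}.
\end{equation}
For $v\in W$ define an $M^{\alpha,\beta}$-valued $d$-form on $X$ by
\[
 \varphi(v)=e^{-H(v,v)}\,\ell_H(v)^{[\alpha]}\otimes\bar v^{[\beta]}\otimes\det\bigl(d\ell_H(v)\bigr).
\]
It is the pullback under $H\mapsto\ell_H(v)$ of a holomorphic form of top degree on $W^*$, so it is closed. Also $\varphi(0)=0$, and $\gamma\cdot\varphi(v)=\varphi(\gamma v)$ for $\gamma\in G(\R)$. Let $m_t(H)=tH$, let $\mathsf e$ be the Euler vector field of $X$, and set
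\[
 \theta(\Phi)=\sum_{v\in V}\Phi(v)\varphi(v),\qquad
 E(\Phi)=E^{\alpha,\beta}(\Phi)=\int_0^\infty m_t^*\,\iota_{\mathsf e}\theta(\Phi)\,\frac{dt}t .
\]

\begin{lem}\label{lem:E}
The integral converges to a closed $(d-1)$-form on $Y$, and $E(\gamma\Phi)=\gamma\cdot E(\Phi)$ for $\gamma\in\GL(V)$. If $\Gamma$ fixes $\Phi$, then $[E(c\Phi)]=c^\mu[E(\Phi)]$ in $H^{d-1}(\Gamma,M^{\alpha,\beta})$ for $c\in K^\times$. Under $H\mapsto H^{-1}$ and $\varepsilon_W$, the form $E^{\alpha,\beta}(\Phi)$ is a nonzero constant times the form $E^{\beta,\alpha}(\widehat\Phi)$ attached to $(V^*,\overline\Sigma)$.
\end{lem}

\begin{proof}
By \eqref{eq:fock}, the Fourier transform of $\varphi$ at $\xi\in W^*$ is $\vol_H\,\varphi(l)$, where $l=\ell_H^{-1}(\xi)$ is substituted after differentiation. For fixed $\xi$ we have $(dH)(l,\cdot)=-\ell_H(dl)$. So the transform equals
\[
 (-1)^de^{-H(l,l)}\,\xi^{[\alpha]}\otimes\bar l^{[\beta]}\otimes\varepsilon_W\det(d\bar l).
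\]
Up to sign this is the form $\varphi$ of the dual space. Poisson summation over $\xi\in2\pi iV^*$ shows that $m_t^*\theta(\Phi)$ decays exponentially in $1/t$ as $t\to0$. It clearly decays exponentially as $t\to\infty$. Both bounds are locally uniform, with all derivatives. This gives convergence and the last assertion, and Cartan's formula gives $dE(\Phi)=0$. Equivariance follows from that of $\varphi$. Finally, $c$ acts by $c^\mu$ on the coefficients, and its action on $Y$ is $\Gamma$-equivariantly homotopic to the identity.
\end{proof}

\begin{prop}\label{prop:compare}
One has $EK^{\alpha,\beta}(f,x)=\pm[E(\Phi_{f,x})]$, with a sign depending only on $d$. For every $\Gamma$-invariant $\Phi$, the class $[E(\Phi)]$ has the form $EK^{\alpha,\beta}(f,e)$ for a suitable lattice and a complex-valued $f$.
\end{prop}

\begin{proof}
By restriction we may assume that $\Gamma$ is torsion-free. We use two facts from \cite[Section~3]{KS} and \cite[Theorem~3.7, Corollary~3.13, Lemma~3.25]{Du}.

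First, $\widehat\cP$ is smoothly trivial with fibre $\prod_b\TSym^b\overline W$. In this trivialization the differential on $\cA(\C)\times X$ is $\nabla''=D+d\bar z$, where $D=\bar\partial_z+d_X$. The connection followed by the CM projection is $\partial_z$, and the moment map at $x$ is evaluation. Second, an invariant current $\phi$ that is smooth outside $\mathcal D$ and satisfies $\nabla''\phi=(2\pi i)^d\sum_uf(u)\delta_u$ represents $EK_{\Gamma,\cA}(f)$. Here $\delta_u$ is the Dirac current at $u\in\mathcal D$.

We work in each symmetric degree separately. Put $\tilde\varphi(z)=e^{-\bar z}e^{-H(z,z)}\det(D\ell_H(z))$. Since $DH(z,z)=\langle D\ell_H(z),z\rangle$, this form is $\nabla''$-closed. Let
\[
 \vartheta=\sum_{u\in V}f(u)\tilde\varphi(z-u),\qquad\phi=\int_0^\infty m_t^*\iota_{\mathsf e}\vartheta\,\frac{dt}t.
\]
The zeroth Fourier coefficient of $\vartheta$ vanishes because $f$ has trace zero. By \eqref{eq:fock}, $m_t^*\vartheta$ therefore decays exponentially as $t\to0$. Outside $\mathcal D$ it also does so as $t\to\infty$. Near $z=0$ we have $m_t^*\iota_{\mathsf e}\tilde\varphi=O(t^d|z|e^{-tH(z,z)})$, whose integral is $O(|z|^{1-2d})$. So $\phi$ converges in $L^1_{\rm loc}$ and is smooth outside $\mathcal D$.

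Cartan's formula gives $\nabla''\phi=\lim_{t\to\infty}m_t^*\vartheta$. In this limit the terms involving $dH$ disappear, since they carry a factor $O(|z|)$. Hence $m_t^*\tilde\varphi$ tends to $\pi^d\det(d\bar z)$ times the Dirac density for Lebesgue measure, which is $\pm(2\pi i)^d\delta_0$. Thus $\pm\phi$ represents $EK_{\Gamma,\cA}(f)$.

The operator $\partial_z^a$ multiplies $\tilde\varphi(z)$ by $\ell_H(-z)^{[a]}$. Setting $z=x$ and $v=u-x$, we obtain $(-1)^dE(\Phi_{f,x})$ in weight $(\alpha,\beta)$.

For the last assertion choose $c\in K^\times$ with $c^\mu\neq1$ and $c^\mu\neq N_{K/\Q}(c)^{-n}$. Write $[c]$ for its action on $\cS(V)$. The function $([c]-1)([c]-N_{K/\Q}(c)^{-n})\Phi$ vanishes at $0$ and has mean zero, so it is some $\Phi_{f,e}$. By Lemma~\ref{lem:E}, its class is $[E(\Phi)]$ times a nonzero scalar.
\end{proof}

\subsection{Constant terms and the boundary class}

Let $\Gamma$ have finite index in $\GL(\Lambda)$. For a parabolic subgroup $P$ with unipotent radical $N_P$, put $\Gamma_P=\Gamma\cap P$. The constant term $\omega_P$ of a $\Gamma_P$-invariant form $\omega$ with values in $M=M^{\alpha,\beta}$ is the average of $u^{-1}\cdot\omega$ over $u\in(\Gamma\cap N_P)\backslash N_P(\R)$. Consider the double complex
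\[
 C^{p,q}=\bigoplus_P\bigl(\cE^q(Y)\otimes M\bigr)^{N_P(\R)\Gamma_P}.
\]
Here $P$ runs over the $\Gamma$-classes of flags with $p+1$ proper nonzero members. The horizontal differential is the alternating sum of the constant term maps.

\begin{lem}\label{lem:model}
The total complex of $C^{\bullet,\bullet}$ computes the cohomology of the Borel--Serre boundary. For a closed invariant form $\omega$, the boundary restriction of $[\omega]$ is the class of $(\omega_P)_P\in C^{0,\bullet}$.
\end{lem}

\begin{proof}
The boundary of the bordification of $Y$ is covered by the closed faces of the maximal parabolic subgroups. Their nonempty intersections are the closed faces of all proper parabolic subgroups, and these are contractible \cite[Sections~7--8]{BS}. So the boundary cohomology is computed by the \v Cech complex with terms $\bigoplus_P(\cE^q(Y)\otimes M)^{\Gamma_P}$, and restriction is the diagonal map to the column $p=0$.

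Constant terms are transitive, so they define a morphism from this double complex to $C^{\bullet,\bullet}$. On each summand it is a retraction of the inclusion of the $N_P(\R)$-invariant forms. That inclusion is a quasi-isomorphism, by van Est's theorem $H^\bullet(\mathrm{Lie}\,N_P,M)=H^\bullet(\Gamma\cap N_P,M)$ \cite{vE} and the Leray spectral sequence.
\end{proof}

Fix a flag $(V_j)$. Let $W_j\subset W$ be the corresponding subspaces, of dimensions $d_j=gn_j$, and put $V^j=V_j/V_{j-1}$ and $W^j=W_j/W_{j-1}$. A form $H$ determines a form $H_j$ on $W^j$, an orthogonal section $s_j\colon W^j\to W_j$, and an orthogonal projection $p_j\colon W\to W^j$. As $H$ varies, $ds_j$ takes values in $W_{j-1}$, and $dp_j$ vanishes on $W_j$.

Give $W_{j-1}$ the Haar measure in which $\Lambda\cap V_{j-1}$ has covolume one. Give $V_{j-1}\otimes\Af$ the one in which the closure of this lattice has volume one. Define $\Phi_j\in\cS(V^j)$ by
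\[
 \Phi_j(y)=\int_{V_{j-1}\otimes\Af}\Phi(\tilde y+v')\,dv',
\]
where $\tilde y\in V_j$ lifts $y$. For $\Phi=\Phi_{f,e}$ this is the function $f_j$ of Section~2. For $\ell\in(W^j)^*$, $y\in W^j$ and $o\in\det(W^j)^*$, put
\begin{multline}\label{eq:kappa}
 \kappa_j\bigl(\ell^{[\alpha+n-n_j]}\otimes\bar y^{[\beta+n_{j-1}]}\otimes o\bigr)\\
 =(-1)^{d_{j-1}d_j}\,(\ell p_j)^{[\alpha]}\otimes\overline{s_jy}^{\,[\beta]}\otimes\varepsilon_{W_{j-1}}\det\bigl(\overline{ds_j\,y}\bigr)\wedge o\wedge\det(\ell\,dp_j).
\end{multline}
We use here $\det W^*=\det W_{j-1}^*\otimes\det(W^j)^*\otimes\det(W/W_j)^*$. The right-hand side is a polynomial in $(\ell,\bar y)$ of the indicated multidegree. So $\kappa_j$ is a form of degree $d-\dim W^j$ on $Y$ with values in
\[
 \mathrm{Hom}\bigl(M^{\alpha+n-n_j,\,\beta+n_{j-1}}(V^j),\,M^{\alpha,\beta}(V)\bigr),
\]
and it is invariant under $N_P(\R)\Gamma_P$. It is also closed. Indeed, $s_jy$ and $\ell p_j$ move in affine spaces under $W_{j-1}$ and $(W/W_j)^*$, and \eqref{eq:kappa} is the product of the pullbacks of an antiholomorphic and a holomorphic form of top degree on these spaces.

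\begin{thm}[The full boundary restriction]\label{thm:boundary}
Let $\Phi\in\cS(V)^\Gamma$. For every parabolic subgroup $P$ there is an equality of differential forms
\[
 E^{\alpha,\beta}(\Phi)_P=\sum_{j=1}^rE^{\alpha+n-n_j,\,\beta+n_{j-1}}(\Phi_j)\wedge\kappa_j,
\]
where the first factor is pulled back by $H\mapsto H_j$. The family of right-hand sides for maximal $P$ is a cocycle in $C^{0,d-1}$. It represents the restriction of $[E^{\alpha,\beta}(\Phi)]$ to the whole Borel--Serre boundary.
\end{thm}

\begin{proof}
The set $V\setminus\{0\}$ is the disjoint union of the affine spaces $\tilde y+V_{j-1}$, for $1\leq j\leq r$ and $0\neq y\in V^j$. The unipotent group $N_P$ acts transitively on each of them. By strong approximation, the constant term of $\theta(\Phi)$ is the average of $\sum_v(\Phi\otimes\varphi)(u^{-1}v)$ over the adelic quotient of $N_P$. Unipotent groups have Tamagawa number one, so unfolding gives
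\[
 \theta(\Phi)_P=\sum_{j=1}^r\ \sum_{0\neq y\in V^j}\Phi_j(y)\int_{\tilde y+W_{j-1}}\varphi(v)\,dv .
\]

Fix $H$ and write $v=s_jy+v'$ with $v'\in W_{j-1}$. Then $H(v,v)=H(v',v')+H_j(y,y)$, and $\ell_H(v)=\ell_H(v')+\ell p_j$ with $\ell=\ell_{H_j}(y)$. The integrand is $e^{-H(v',v')}$ times a polynomial in $\bar v'$. By \eqref{eq:fock}, its integral is its value at $v'=0$ times the Gaussian volume of $W_{j-1}$. Differentiating at fixed $v$ and then setting $v'=0$, we find
\[
 d\ell_H(v)=-\ell_H(ds_j\,y)+(d\ell)\,p_j+\ell\,dp_j .
\]
The three terms lie in the three summands of the orthogonal decomposition $W^*=W_{j-1}^*\oplus(W^j)^*\oplus(W/W_j)^*$. The integral is therefore
\[
 e^{-H_j(y,y)}(\ell p_j)^{[\alpha]}\otimes\overline{s_jy}^{\,[\beta]}\otimes\varepsilon_{W_{j-1}}\det\bigl(-\overline{ds_j\,y}\bigr)\wedge\det(d\ell)\wedge\det(\ell\,dp_j).
\]
Move the form part of $\det(d\ell)$ to the front. The total sign is $(-1)^{d_{j-1}+d_{j-1}(d_j-d_{j-1})}=(-1)^{d_{j-1}d_j}$, so the expression equals $\varphi(y)\wedge\kappa_j$. Hence $\theta(\Phi)_P=\sum_j\theta(\Phi_j)\wedge\kappa_j$. Since $\kappa_j$ comes from $Y$, integration in $t$ gives the formula. The remaining assertions follow from Lemma~\ref{lem:model}.
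\end{proof}

\subsection{Minimal faces and critical $L$-values}

In rank one, a point of $X$ is a tuple $(h_\sigma)$ of positive numbers, and $\Omega=\iota_{\mathsf e}\bigwedge_\sigma dh_\sigma/h_\sigma$ is an invariant volume form on $Y$. Let $\mu$ be of Hecke type and $\phi\in\cS(K)$. Choose a torsion-free subgroup $U\subset\cO_K^\times$ of finite index which fixes $\phi$ and is killed by $\mu$. By analytic continuation, define
\[
 Z(\phi,\mu)=\Bigl(\int_{U\backslash Y}\Omega\Bigr)^{-1}\sum_{c\in U\backslash K^\times}\phi(c)\,c^\mu\,N_{K/\Q}(c)^{-s}\Big|_{s=0}.
\]
This does not depend on $U$. Orthogonality of ray class characters gives a constant $C>0$, independent of $\phi$, with
\begin{equation}\label{eq:tate}
 Z(\phi,\mu)=C\sum_{\chi\in\cX(\mu)}\int_{\Af^\times}\phi(c)\chi(c)|c|^s\,d^\times c\,\Big|_{s=0}.
\end{equation}
The sum is finite, and each term is $L(\chi,s)$ times finitely many local factors.

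\begin{cor}\label{cor:borel}
Let $\mu$ be of Hecke type and let $B$ be the stabilizer of a full flag. Identify each $V^j$ with $K$, and trivialize its coefficient line accordingly. Then
\[
 \mathrm{res}_{\Gamma_B}[E^{\alpha,\beta}(\Phi)]=\sum_{j=1}^n(\alpha+n-j)!\;Z(\Phi_j,\mu+j-1)\,[\Omega_j\wedge\kappa_j],
\]
where $\Omega_j$ is the form $\Omega$ of $V^j$.
\end{cor}

\begin{proof}
In rank one and weight $(\alpha',\beta')$, the integral of $\varphi(c)\prod_\sigma h_\sigma^s$ over $X$ is
\[
 \prod_\sigma\Gamma(\alpha'_\sigma+1+s)\cdot\bar c^{\,\beta'}c^{-\alpha'-1}N_{K/\Q}(c)^{-s}.
\]
The integral of $\theta(\phi)\prod_\sigma h_\sigma^s$ over $U\backslash X$ is entire in $s$, by the proof of Lemma~\ref{lem:E}. Unfold it for large $s$ and continue to $s=0$. On the compact torus $U\backslash Y$ this gives
\begin{equation}\label{eq:rankone}
 [E^{\alpha',\beta'}(\phi)]=\alpha'!\,Z(\phi,\mu')\,[\Omega],\qquad c^{\mu'}=\bar c^{\,\beta'}c^{-\alpha'-1}.
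\end{equation}
By averaging, the difference of the two forms has a primitive invariant under all units that fix $\phi$. Now apply Theorem~\ref{thm:boundary} and use that $\kappa_j$ is closed.
\end{proof}

For $g=1$, $n=2$, $\alpha=0$ and $\beta=b$, the two types are $\bar c^{\,b}/c^2$ and $\bar c^{\,b+1}/c$. In the coordinates of \cite{Du}, $\kappa_1$ and $\kappa_2$ are multiples of $\bar e_1^{[b]}du$ and $(\bar u\bar e_1+\bar e_2)^{[b]}d\bar u$. These are the two terms found there.

\section{Application to the cohomology of congruence subgroups}

Let $n\geq2$. We state the precise form of Theorem~\ref{C}, bound the cohomology from above, and show with Theorem~\ref{thm:boundary} that the algebraic classes attain the bound.

\subsection{The presentation}

Let $M=\bigotimes_\tau M_\tau$ be an irreducible algebraic representation of $G_\C$. Let $H^\bullet(G,M)$ be the cohomology of the complex of $G(\Q)$-equivariant maps $G_f\to\cE^\bullet(Y)\otimes M$ that are right invariant under some compact open subgroup $K_f$. Its $K_f$-invariants are a finite sum of cohomology groups of congruence subgroups, one of which is $G(\Q)\cap K_f$.

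Dirichlet's unit theorem identifies $\fz=\cO_K^\times\otimes\C$, of dimension $g-1$, with the vector fields on $Y$ that come from the centre of $G(\R)$. The algebra of $G(\R)$-invariant forms on $Y$ is
\[
 \cB_n=\textstyle\bigwedge\fz^*\otimes\bigwedge\langle x_{\sigma,i}:\sigma\in\Sigma,\ 2\leq i\leq n\rangle,\qquad x_{\sigma,i}=\mathrm{tr}\bigl((H_\sigma^{-1}dH_\sigma)^{2i-1}\bigr).
\]
Here $\fz^*$ consists of the forms $\sum a_\sigma\,d\log\det H_\sigma$ with $\sum a_\sigma=0$. Let $\cB'\cong\cB_{n-1}$ be the subalgebra obtained by omitting the $x_{\sigma,n}$.

Suppose that a subgroup of finite index in $\cO_K^\times$ acts trivially on $M$. The central flow then acts on forms of level $K_f$ through a compact torus. Averaging over this torus and contracting defines operators $\iota_\eta$ on $H^\bullet(G,M)$, for $\eta\in\bigwedge\fz$. Up to sign they are the slant products with the homology of the central units, so they are algebraic operations.

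Let $\cT(M)$ be the set of CM types $\Sigma$ for which $M\cong M^{\alpha,\beta}\otimes\det^\nu$ with $\mu$ and $\nu$ of Hecke type. The pair $(M,\Sigma)$ determines $\alpha,\beta,\nu$, and $w=\alpha_\sigma-\beta_\sigma$ is independent of $\sigma$. If $n\geq3$, two elements of $\cT(M)$ can differ only at places where $\alpha_\sigma=\beta_\sigma=0$, so $w$ depends only on $M$. If $n=2$, then $\cT(M)$ is stable under conjugation, which changes the sign of $w$. In that case we keep in $\cT(M)$ only one member of each conjugate pair, with $w\geq0$. Put
\begin{equation}\label{eq:D}
 D^q=\bigoplus_{\Sigma\in\cT(M)}\ \bigoplus_{\psi\in\cX(\nu)}\ \bigoplus_{d-1-i+k=q}\bigl(\cS(V)_\mu\otimes\psi\circ\det\bigr)\otimes{\textstyle\bigwedge^i}\fz\otimes\cB'^{\,k}.
\end{equation}
This vanishes for $q<g(n-1)$. By Lemma~\ref{lem:E} there is a $G_f$-map $D^q\to H^q(G,M)$,
\[
 \Phi\otimes\psi\otimes\eta\otimes x\longmapsto\iota_\eta\bigl[h\mapsto\psi(\det h)E(h\Phi)\bigr]\cup x .
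\]
By Proposition~\ref{prop:compare}, its image is built from Eisenstein--Kronecker classes. Put $\Inv^q=\bigoplus_{\psi\in\cX(\nu)}(\psi\circ\det)\otimes\cB_n^q$ if $M=\det^\nu$, and $\Inv^q=0$ if $\dim M>1$. Let $\Cusp^q$ be the cuspidal cohomology.

\begin{thm}[Completeness]\label{thm:complete}
Let $q<q_0$. If $\cT(M)$ is empty, assume also that $q<(g+1)(n-1)$. Then
\[
 \Cusp^q\oplus\Inv^q\oplus D^q\longrightarrow H^q(G,M)
\]
is an isomorphism, and $\Cusp^q=0$ for $n\geq3$. For $M=\C$, the module $H^{q_0}(G,M)$ has a constituent that occurs in none of $\Cusp^\bullet$, $\Inv^\bullet$ and $D^\bullet$.
\end{thm}

The extra condition is automatic if $g=1$ or $q=g(n-1)$, so in these cases every $M$ is covered. Also $M^{0,0}$ is the twist of $\C$ by a character of Hecke type, so the last assertion gives the last assertion of Theorem~\ref{C}.

By Lemma~\ref{lem:E}, replacing $(V,\Sigma,\Phi,\psi)$ by $(V^*,\overline\Sigma,\widehat\Phi,\psi|\cdot|)$ changes the map in the theorem only by nonzero constants. It replaces $w$ by $-w$. \emph{We therefore assume $w\geq0$ from now on.}

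Fix $0\neq e_1\in V$, and let $P$ be the stabilizer of $V_1=Ke_1$. Let $I(\chi)$ be the space of smooth functions $F$ on $G_f$ with $F(ph)=\chi(c)F(h)$ whenever $pe_1=ce_1$.

\begin{lem}\label{lem:tate}
The map sending $\Phi$ to the function $h\mapsto Z((h\Phi)|_{V_1},\mu)$ induces an isomorphism $\cS(V)_\mu\to\bigoplus_{\chi\in\cX(\mu)}I(\chi)$.
\end{lem}

\begin{proof}
Ray class groups are finite, so $\cS(V)_\mu$ is the direct sum over $\chi\in\cX(\mu)$ of the $\chi$-coinvariants of the centre. By \eqref{eq:tate}, the map on the $\chi$-summand is a constant times $\Phi\mapsto\int\Phi(ch^{-1}e_1)\chi(c)\,d^\times c$. We have $|\chi|=|\cdot|^{(n+w)/2}$, so the local integrals converge.

Let $\varpi$ be a uniformizer at a finite place $v$. In the local coinvariants, $\Phi_v$ equals $(\varpi\Phi_v-\Phi_v)/(\chi_v(\varpi)-1)$, which vanishes near $0$. On the coinvariants of $C_c^\infty(V_v\setminus0)$, the local integral is integration along the fibres of the $K_v^\times$-bundle $V_v\setminus0\to\mathbb P(V_v)$. It is therefore an isomorphism onto $I(\chi_v)$. Hence each local map is an isomorphism.

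The global map is the tensor product of the normalized local maps times a partial $L$-value $L^S(\chi,0)$. This is the value at $(n+w)/2\geq1$ of the $L$-function of a unitary Hecke character. The character is not a power of the absolute value, since $\mu_\sigma\neq\mu_{\bar\sigma}$. By Hecke's theorem the value is finite and nonzero.
\end{proof}

\subsection{An upper bound}

Let $\sA$ be the space of automorphic forms on $G$ with the generalized infinitesimal character of $M^\vee$, on which the positive real scalars act as on $M^\vee$. Let $\mathfrak m$ be the Lie algebra of the kernel of $|\det|$ in $G(\R)$. We abbreviate $H^q(\mathfrak m,U(n)^g;-\otimes M)$ to $H^q(-)$.

A \emph{datum} $t$ consists of a standard parabolic subgroup $Q$ with Levi factor $\prod\GL_{m_i}$, unitary discrete automorphic representations $\Pi_i$ of the $\GL_{m_i}$, and real numbers $\lambda_1\geq\lambda_2\geq\cdots$. We require that the normalized induction $I_t$ of $\bigotimes\Pi_i|\det|^{\lambda_i}$ have the infinitesimal character of $M^\vee$. Let $\tilde I_t\supset I_t$ be induced from the tensor product of the same representation with the polynomial functions on $\mathfrak a_Q^G$. It is a union of iterated extensions of $I_t$. We use three known results.

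\begin{enumerate}
\item[(a)] \cite[Theorems~14 and~18]{Fr}. One has $H^q(\sA)=H^q(G,M)$. The module $\sA$ has a finite filtration with associated graded $\bigoplus_t\tilde I_t$, where $t$ runs over the data up to permutation of blocks. The identification is given by Eisenstein series and their derivatives, and the first step contains the discrete spectrum. (In general one takes coinvariants under the stabilizer of $t$. Here it is trivial, since the infinitesimal character is regular.)

\item[(b)] \cite[Theorem~III.3.3]{BW}, \cite[Theorem~19]{Fr}. Consider a representation of $G(\R)$ that is parabolically induced from a character and has the infinitesimal character of $M^\vee$. Let $A_{\tau,i}\subset\frac{n-1}2+\Z$ be the infinitesimal character of the $i$-th block at $\tau$. The cohomology vanishes below the length of the relevant Kostant representative, which is
\[
 l=\sum_{\tau\in J_K}\sum_{i<j}\#\{(x,y)\in A_{\tau,i}\times A_{\tau,j}:x>y\}.
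\]
For a datum in which all $\Pi_i$ are characters, $H^q(\tilde I_t)=I_{t,f}\otimes(\bigotimes_i\cB_{m_i})^{q-l}$.

\item[(c)] \cite{MW,Vo}. Each $\Pi_i$ is the Speh representation attached to a unitary cuspidal representation $\pi$ of $\GL_k$, where $m_i=ke$. At a complex place $v$, the representation $\pi_v$ is induced from unitary characters and from pairs $\xi|\cdot|^{\pm s}$, with $\xi$ unitary and $0<s<1/2$. If only unitary characters $\xi_1,\dots,\xi_k$ occur, then $\Pi_{i,v}$ is induced from the character $\bigotimes\xi_a\circ\det$ of $\GL_e(\C)^k$.
\end{enumerate}

Let $\sA^0\subset\sA$ be spanned by the cusp forms and the characters of the determinant. Then $H^q(\sA^0)=\Cusp^q\oplus\Inv^q$.

\begin{prop}\label{prop:upper}
For $q$ as in Theorem~\ref{thm:complete} and every $K_f$,
\[
 \dim H^q(\sA/\sA^0)^{K_f}\leq\sum_t\dim H^q(\tilde I_t)^{K_f}=\dim(D^q)^{K_f}<\infty,
\]
where the data belonging to $\sA^0$ are omitted. Moreover $\Cusp^q=0$ if $n\geq3$.
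\end{prop}

\begin{proof}
The inequality follows from (a). Fix a datum. A pair as in (c) would give two entries of the infinitesimal character differing by $2s\notin\Z$, so no such pair occurs. By induction in stages, $I_{t,\infty}$ is induced from a character. The blocks have sizes $e_a$ independent of the place, and non-increasing real exponents $\lambda_a$.

Unitarity gives $A_{\bar\tau,a}=2\lambda_a-A_{\tau,a}$. For $a<b$, match a pair $(x,y)\in A_{\tau,a}\times A_{\tau,b}$ with the pair $(2\lambda_a-x,2\lambda_b-y)$ at $\bar\tau$. The two differences are nonzero, and their sum is $2(\lambda_a-\lambda_b)\geq0$. So at least one is positive, and
\[
 l\geq g\sum_{a<b}e_ae_b .
\]
For every partition of $n$ other than $(n)$ and $(n-1,1)$, the sum is at least $\max(n,2n-4)$. Indeed, it is at least $2n-3$ if there are three or more parts. If there are two parts, then $n\geq4$ and it is at least $2n-4$. By (b), such data contribute nothing below degree $q_0$. They include the cusp forms when $n\geq3$. The partition $(n)$ gives the characters of the determinant, and for $n=2$ the cusp forms lie in $\sA^0$.

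In the remaining data, the inducing representation is a character of $\GL_1\times\GL_{n-1}$, in one of the two orders. Write its unnormalized form on $P$ as $(c,h')\mapsto\chi(c)\psi(c\det h')$, with $\chi_\infty(z)=z^{-\mu}$ and $\psi_\infty(z)=z^{-\nu}$. Then
\[
 A_{\tau,1}=-\nu_\tau-\tfrac{n-1}2+\{-\mu_\tau\},\qquad A_{\tau,2}=-\nu_\tau-\tfrac{n-1}2+\{1,\dots,n-1\}.
\]
Thus $\mu$ and $\nu$ are integral, and so of Hecke type. Regularity leaves two possibilities at each $\tau$:
\[
 \mu_\tau\geq0,\quad M_\tau=\TSym^{\mu_\tau}V_\tau\otimes{\det}^{\nu_\tau};\qquad\text{or}\qquad
 \mu_\tau\leq-n,\quad M_\tau=\TSym^{-\mu_\tau-n}V_\tau^*\otimes{\det}^{\nu_\tau-1}.
\]
Put $y_\tau=-\mu_\tau-n/2$. Its absolute value is nonzero and is determined by $\dim M_\tau$. The sum $y_\tau+y_{\bar\tau}$ is independent of $\tau$, and is twice the exponent of the $\GL_1$-block minus twice that of the other block. So $l=(g+r)(n-1)$, where $r$ is the number of places at which $y_\tau$ and $y_{\bar\tau}$ have the same sign.

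If $r=0$, then $\{\tau:y_\tau>0\}$ is a CM type of the kind used to define $\cT(M)$. So if $\cT(M)$ is empty, then $r\geq1$ and $l>q$, and we are done.

Suppose that $\cT(M)$ is not empty. Then $\bigl||y_\tau|-|y_{\bar\tau}|\bigr|=w$ for all $\tau$. Hence $|y_\tau+y_{\bar\tau}|$ equals $w$ where the signs differ and exceeds $w$ where they agree. Since it is constant, $r=0$ or $r=g$. If $r=g$, then $l=2g(n-1)\geq q_0$.

Since $w\geq0$, the data with $r=0$ are represented exactly once by the triples $\Sigma\in\cT(M)$, $\chi\in\cX(\mu)$, $\psi\in\cX(\nu)$, with $Q=P$. For these,
\[
 H^q(\tilde I_t)=\bigl(I(\chi)\otimes\psi\circ\det\bigr)\otimes\bigl({\textstyle\bigwedge}\fz^*\otimes\cB_{n-1}\bigr)^{q-g(n-1)}.
\]
Only finitely many of them have $K_f$-invariants. Their sum is isomorphic to $D^q$, by Lemma~\ref{lem:tate} and because $\bigwedge^i\fz\cong\bigwedge^{g-1-i}\fz^*$.
\end{proof}

In particular $H^q(\sA/\sA^0)=0$ for $q<g(n-1)$. So $\Inv^k$ injects into $H^k(G,\C)$ for $k\leq g(n-1)$. The characters $\psi\circ\det$ separate the connected components, by strong approximation. Hence, for every congruence subgroup $\Gamma$,
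\begin{equation}\label{eq:borelinj}
 \cB_n^k\hookrightarrow H^k(\Gamma,\C)\qquad\text{for }k\leq g(n-1);
\end{equation}
compare \cite{LS}.

\subsection{Detection on the boundary}

\begin{prop}\label{prop:lower}
For $q<q_0$, the map from $D^q$ to the cokernel of $H^q(\sA^0)\to H^q(G,M)$ is injective.
\end{prop}

\begin{proof}
Choose a complement $V'$ of $V_1$. Let $Y_P\subset Y$ be the locus where $V_1\perp V'$, so that $Y=N_P(\R)\times Y_P$. The $N_P(\R)$-invariant forms make up the tensor product of complexes
\[
 \cE^\bullet(Y_P)\otimes\bigl({\textstyle\bigwedge^\bullet}\fn^*\otimes M\bigr),\qquad
 \fn=\bigoplus_\tau\fn_\tau,\quad\fn_\tau=\mathrm{Hom}(V'_\tau,V_{1,\tau}).
\]
The torus $\mathrm{Res}_{K/\Q}\GL(V_1)$ acts on the second complex. Let $\Sigma\in\cT(M)$. The weight $\mu+\nu$ is the lowest weight at each $\sigma\in\Sigma$ and the highest at each $\bar\sigma$. Its weight space is a line $\mathcal L_\Sigma$, of degree $n-1$ in each $\fn_\sigma^*$ and of degree $0$ in each $\fn_{\bar\sigma}^*$. By \eqref{eq:kappa}, $\kappa_1$ is a constant generator of this line.

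Small congruence subgroups $U\times\Gamma'$ of $\GL(V_1)\times\GL(V')$ act trivially on $\mathcal L_\Sigma$. Evaluate at $h\in G_f$, take the constant term along $P$, and project to $\mathcal L_\Sigma$. This is a morphism of complexes that commutes with the central flow. It induces
\[
 r_{\Sigma,h}\colon H^q(G,M)\to\varinjlim H^{q-g(n-1)}(U\times\Gamma',\C).
\]

To compute it, record for a homogeneous form the differences $\deg_{\fn_\tau^*}-\deg_{\fn_{\bar\tau}^*}$. Invariant forms have all differences zero, because the maximal compact subgroup of $\GL(V_1\otimes\R)$ fixes $Y_P$ pointwise. Hence $r_{\Sigma,h}$ kills $\Inv^q$. It also kills $\Cusp^q$.

By Theorem~\ref{thm:boundary}, the constant term of a form $E$ of type $\Sigma'$ has two summands. The first has difference $n-1$ on $\Sigma'$, and the second has difference $1$ on $\overline{\Sigma'}$. Multiplication by invariant forms does not change this. So only the first summand for $\Sigma'=\Sigma$ can meet $\mathcal L_\Sigma$; for $n=2$ we use that $\overline\Sigma\notin\cT(M)$. By \eqref{eq:rankone}, on the part of $D^q$ indexed by $\Sigma$,
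\begin{equation}\label{eq:r}
 r_{\Sigma,h}(\Phi\otimes\psi\otimes\eta\otimes x)=\pm(\alpha+n-1)!\,\psi(\det h)\,Z\bigl((h\Phi)|_{V_1},\mu\bigr)\,\bigl[\iota_\eta\Omega_1\wedge x|_{Y_P}\bigr],
\end{equation}
with a sign depending only on the degrees.

By Lemma~\ref{lem:tate}, the function of $h$ in \eqref{eq:r} determines the class of $\Phi$ in $\cS(V)_\mu$. Functions belonging to different pairs $(\chi,\psi)$ are linearly independent, since they transform on the left by different characters of the Levi subgroup.

On $Y_P$, the form $x_{\sigma,i}$ becomes the corresponding form of $V'$, and $\xi\in\fz^*$ becomes $\xi\otimes1+1\otimes\xi$. So $\eta\otimes x\mapsto\iota_\eta\Omega_1\wedge x|_{Y_P}$ is a bijection $\bigwedge\fz\otimes\cB'\to\bigwedge\fz^*\otimes\cB_{n-1}$. We have $H^\bullet(U,\C)=\bigwedge\fz^*$, so it remains to see that $\cB_{n-1}^k$ injects into $H^k(\Gamma',\C)$ for $k<q_0-g(n-1)$. This is clear for $n=2$. For $n\geq3$ it follows from \eqref{eq:borelinj} in rank $n-1$, since $q_0-g(n-1)\leq g(n-2)$.
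\end{proof}

\subsection{Completeness and optimality of the range}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By Proposition~\ref{prop:lower}, the composite $D^q\to H^q(\sA)\to H^q(\sA/\sA^0)$ is injective. By Proposition~\ref{prop:upper} it is bijective. The same holds in degree $q-1$, so $H^q(\sA^0)\to H^q(\sA)$ is injective. The long exact sequence now gives the decomposition.

Let $M=\C$, and fix a CM type $\Sigma$. We choose a datum $t$, consisting of characters, with $l=q_0$.

For $n\geq3$, take blocks $(1,1,1)$ if $n=3$ and $(2,n-2)$ if $n\geq4$, with all $\lambda_i=0$. Choose unitary characters for which the $A_{\sigma,i}$, $\sigma\in\Sigma$, are the consecutive segments of $(\frac{n-1}2,\dots,-\frac{n-1}2)$. Powers of the unitary part of a Hecke character of type $\Sigma$ will do. For $n=2$, take $\xi|\cdot|^{1/2}\otimes|\cdot|^{-1/2}$ with $\xi\neq1$ of finite order.

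In each case the Eisenstein series is holomorphic at $t$. For $n\geq3$ the point lies on the unitary axis, and for $n=2$ the function $L(\xi,s)$ has no pole. So the inclusion $I_t\subset\tilde I_t$ lifts to $\sA$. By (b), $H^{q_0}(I_t)=I_{t,f}$ injects into $H^{q_0}(\tilde I_t)$, and its image consists of permanent cycles in the spectral sequence of the filtration (a). No differential leaves total degree $q_0-1$, because there the first page and the abutment have the same dimension at every level $K_f$. Hence $I_{t,f}$ is a subquotient of $H^{q_0}(G,\C)$.

We compare cuspidal supports. That of $I_t$ consists of Hecke characters, so it is not that of a cusp form. For $n\geq3$ it does not contain $n-1$ characters that differ by powers of $|\cdot|$, whereas the supports of $\Inv^\bullet$ and $D^\bullet$ do. For $n=2$ the ratio of its two characters is $\xi|\cdot|$. The ratio is $|\cdot|^{\pm1}$ for $\Inv^\bullet$, and for $D^\bullet$ it is nontrivial on the unit circles at infinity. By the Jacquet--Shalika classification \cite{JS}, the Hecke eigenvalues at almost all places determine the cuspidal support. So no constituent of $I_{t,f}$ occurs in the three modules.
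\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Write $\Gamma=G(\Q)\cap K_f$. Here $\fz=0$, and the degree is $q=d-1$. For $M=M^{a,b}$ with $(a,b)\neq(0,0)$, the set $\cT(M)$ has one element, $\nu=0$, and $\Inv^q=0$. Evaluate the isomorphism of Theorem~\ref{thm:complete} on $K_f$-invariants at $h=1$. It shows that every class is $[E(\Phi)]$ for some $\Gamma$-invariant $\Phi$. Proposition~\ref{prop:compare} gives the first assertion.

Let $a\geq b$. By Lemma~\ref{lem:tate} and strong approximation, the part of $D^{n-1}$ indexed by $\Sigma$ is the space of smooth functions $F$ on $G_f$ with $F(ph)=c^\mu\det(p)^\nu F(h)$ for $p\in P(\Q)$ with $pe_1=ce_1$. This identification commutes with multiplication by characters of finite order of the determinant. So the contribution to $H^{n-1}(\Gamma,M)$ consists of the $K_f$-invariant functions supported on $G(\Q)K_f$. As $\Gamma$ is neat and $\cO_K^\times$ is finite, the character $c^\mu\det(p)^\nu$ is trivial on every stabilizer. The dimension is therefore $\#(P(\Q)\backslash G(\Q)/\Gamma)=\#(\Gamma\backslash\mathbb P(V))$. For $M=\C$ both CM types occur, and the invariant forms contribute $\cB_n^{n-1}\cong H^{n-1}(\mathrm{SU}(n),\C)$.
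\end{proof}

\begin{thebibliography}{JLLS}
\bibitem[BK]{BK} K.~Bannai and S.~Kobayashi, \emph{Algebraic theta functions and the $p$-adic interpolation of Eisenstein--Kronecker numbers}, Duke Math. J. 153 (2010).
\bibitem[BCG]{BCG} N.~Bergeron, P.~Charollois and L.~Garc\'ia, \emph{Eisenstein cohomology classes for $\GL_N$ over imaginary quadratic fields}, arXiv:2107.01992.
\bibitem[BS]{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
\bibitem[Du]{Du} Z.~Du, \emph{Algebraic Eisenstein classes for $\GL_n$ with applications to the Bianchi case}, arXiv:2610.08375.
\bibitem[Fr]{Fr} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
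\bibitem[Ha87]{Ha87} G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987).
\bibitem[Ha90]{Ha90} G.~Harder, \emph{Some results on the Eisenstein cohomology of arithmetic subgroups of $\GL_n$}, in Lecture Notes in Math. 1447, Springer, 1990.
\bibitem[HK]{HK} A.~Huber and G.~Kings, \emph{Polylogarithm for families of commutative group schemes}, J. Algebraic Geom. 27 (2018).
\bibitem[JS]{JS} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).
\bibitem[JLLS]{JLLS} Y.~Jin, J.-S.~Li, D.~Liu and B.~Sun, \emph{Period relations for Rankin--Selberg convolutions for $\GL(n)\times\GL(n)$}, arXiv:2506.20942.
\bibitem[KS]{KS} G.~Kings and J.~Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, Ann. of Math. 202 (2025); arXiv:1912.03657.
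\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.
\bibitem[LS]{LS} J.-S.~Li and B.~Sun, \emph{Low degree cohomologies of congruence groups}, arXiv:1901.00719.
\bibitem[Liu]{Liu} D.~Liu, \emph{Eisenstein--Kronecker classes and $p$-adic Rankin--Selberg $L$-functions}, arXiv:2612.50575.
\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem[Sp]{Sp} J.~Sprang, \emph{Eisenstein--Kronecker series via the Poincar\'e bundle}, Forum Math. Sigma 7 (2019).
\bibitem[vE]{vE} W.~T.~van Est, \emph{A generalization of the Cartan--Leray spectral sequence II}, Indag. Math. 20 (1958).
\bibitem[Vo]{Vo} D.~Vogan, \emph{The unitary dual of $\GL(n)$ over an archimedean field}, Invent. Math. 83 (1986).
\end{thebibliography}

\end{document}
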